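# A short proof of existence for the TV Wasserstein gradient flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Santambrogio proved that the Wasserstein gradient flow of the total variation on the flat torus has a weak solution for every initial density bounded between two positive constants. The solution keeps these bounds, and its total variation is $O(\min\{t^{-1},t^{-1/3}\})$. We give a short, self-contained proof. We replace the JKO scheme by an implicit Euler step for the equation itself. Both density bounds and both decay rates then hold already for the discrete solution, even for data of infinite total variation, and one passage to the limit finishes the proof. As a by-product, the solution reaches the uniform density in finite time.

## 1. Introduction

### The theorem

Let $\mathbb T=\mathbb R^d/\mathbb Z^d$ with $d\ge1$. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mathbb T)$. The total variation of $u$ is
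$$J(u)=\sup\{\langle u,-\operatorname{div}z\rangle:\ z\in C^\infty(\mathbb T;\mathbb R^d),\ |z|\le1\}.$$
Let
$$K=\{w\in L^2:\ w=-\operatorname{div}z\ \text{ for some measurable } z \text{ with } |z|\le 1\}.$$
As usual, $w\in\partial J(u)$ means that $w\in K$ and $\langle u,w\rangle=J(u)$. This is the weak form of $w=-\operatorname{div}(\nabla u/|\nabla u|)$. The TV Wasserstein gradient flow is the equation
$$\partial_t\rho=\operatorname{div}(\rho\nabla w),\qquad w\in\partial J(\rho). \tag{1}$$

Fix $0<\alpha\le1\le\beta$, and put
$$\kappa=\beta/\alpha,\qquad \mathcal D=\Big\{u:\ \int_{\mathbb T}u=1,\ \ \alpha\le u\le\beta\ \text{a.e.}\Big\}.$$

**Theorem 1** (Lin–Santambrogio [8, Theorem 5.2]). *Let $\rho_0\in\mathcal D$, possibly with $J(\rho_0)=\infty$, and set*
$$\Lambda(t)=\min\Big\{\frac{\kappa}{4\pi^2t},\ \Big(\frac{\kappa^2}{3t}\Big)^{1/3},\ J(\rho_0)\Big\}.$$
*There are a $W_2$-continuous curve $\rho:[0,\infty)\to\mathcal D$ with $\rho(0)=\rho_0$ and a measurable vector field $z$ on $(0,\infty)\times\mathbb T$ with $|z|\le1$, such that $w=-\operatorname{div}z$ lies in $L^1(0,T;H^1)\cap L^2(T,\infty;H^1)$ for all $T>0$ and the following hold.*

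*(a) $w(t)\in\partial J(\rho(t))$ for a.e. $t>0$.*

*(b) For every $\psi\in C_c^\infty([0,\infty)\times\mathbb T)$,*
$$\int_0^\infty\!\!\int_{\mathbb T}\big(\rho\,\partial_t\psi-\rho\nabla w\cdot\nabla\psi\big)\,dx\,dt=-\int_{\mathbb T}\rho_0\,\psi(0,\cdot)\,dx .$$

*(c) For every $t>0$, we have $J(\rho(t))\le\Lambda(t)$ and $\alpha\int_t^\infty\|\nabla w\|^2\,ds\le\Lambda(t)$.*

If $\rho_0\in BV$, then (c) gives $\rho\in L^\infty(0,\infty;BV)$ and $w\in L^2(0,\infty;H^1)$. These are the remaining requirements for a weak solution in [8, Definition 2.2]. If $\rho_0\notin BV$, they hold away from $t=0$, as in [8]. In that case the first cannot hold up to $t=0$, because $J$ is lower semicontinuous.

### Previous work

Equation (1) was proposed by Burger, Franek and Schönlieb [1]. Carlier and Poon [2] studied its JKO scheme; see also [4]. For BV data they proved convergence of the scheme, provided the iterates stay bounded away from zero. They verified this condition in dimension one and in the radial case.

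Lin and Santambrogio [8] proved Theorem 1, and theirs is the only earlier proof that we know. They add a singular barrier to the JKO functional and take three successive limits: in the time step, in the barrier, and in an approximation of the initial datum. Their proof uses:

- the Euler–Lagrange equation of the penalized JKO step, obtained by adapting [2];
- the maximum principle of [2], which rests on the BV estimates in optimal transport of [5];
- a description of $\partial J$ by level sets;
- an $H^1$ regularity theorem for the Rudin–Osher–Fatemi problem;
- chain rules in time, for $J$ and for convex integral functionals.

### What is new

Our proof needs none of the items above and takes one limit. Starting from $u_0=\rho_0$ itself, we solve
$$\frac{u_k-u_{k-1}}{\tau}=\operatorname{div}\big(u_k\nabla(w_k+\tau u_k)\big),\qquad w_k\in\partial J(u_k).$$
Three observations make the argument short.

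1. We take $w_k+\tau(u_k-1)$ as the unknown. Then $w_k$ is its $L^2$ projection onto $K$, and the $H^1$ regularity of $w_k$ and $u_k$ is immediate.
2. The step can be tested with $(u_k-\beta)_+$ and $(\alpha-u_k)_+$. The lower bound, which is the obstacle in [2] and [8], therefore has the same short proof as the upper bound.
3. The pairing $\langle u_{k-1},w_k\rangle$ controls the step even when $J(u_{k-1})=\infty$. It gives the decay rates for every $\tau$, with no error term.

Section 6, which is not needed for Theorem 1, improves the rate $t^{-1}$ to convergence in finite time. We make no claim about uniqueness, or about the minimum principle for the JKO scheme conjectured in [2].

Several ideas come from [8]: the sign inequality of Lemma 2 and its role, the use of a small convex perturbation to gain $H^1$ regularity, the form of the two differential inequalities for the decay, and the final Fatou argument. We prove everything we use from there. The projection onto $K$ is familiar from Chambolle [3], and testing with truncations is Stampacchia's method.

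### Standard tools

We use textbook facts on $H^1$: the Lax–Milgram and Rellich theorems, the chain rule, difference quotients, and Poincaré's inequality $2\pi\|v\|\le\|\nabla v\|$ for $v$ of mean zero. We also use that $J$ is lower semicontinuous, that $J(u)=\int|\nabla u|$ for $u\in H^1$, and that $BV$ embeds compactly in $L^1$. All we need about $W_2$ is that it metrizes weak convergence of probability measures on $\mathbb T$. The last tool is the following.

**Schaefer's theorem** [7, Theorem 11.3]. *Let $S$ be a continuous map of a Banach space into itself that sends bounded sets to relatively compact sets. If the solutions of $v=\theta S(v)$, $0\le\theta\le1$, form a bounded set, then $S$ has a fixed point.*

The set $K$ is convex and translation invariant, and its elements have mean zero. It is closed in $L^2$, by weak-$*$ compactness of $\{|z|\le1\}$. Mollifying $z$ shows that
$$J(u)=\sup_{w\in K}\langle u,w\rangle\qquad\text{for all } u\in L^2. \tag{2}$$
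We write $\delta_hv=v(\cdot+h)-v$.

## 2. A sign inequality

**Lemma 2.** *Let $u,w\in H^1$ with $w\in\partial J(u)$. If $g:\mathbb R\to\mathbb R$ is nondecreasing, Lipschitz and piecewise $C^1$, then $\langle\nabla g(u),\nabla w\rangle\ge0$.*

*Proof.* Write $w=-\operatorname{div}z$ with $|z|\le1$. Since $\int z\cdot\nabla u=\int|\nabla u|$, we have $z\cdot\nabla u=|\nabla u|$ a.e. By the chain rule, $p=g(u)$ also satisfies $z\cdot\nabla p=|\nabla p|$ a.e. Together with $|z|\le1$, this gives $\delta_hz\cdot\delta_h\nabla p\ge0$ a.e. Integrating by parts, we get $\langle\delta_hw,\delta_hp\rangle\ge0$. Now take $h=se_i$, divide by $s^2$, let $s\to0$, and sum over $i$. ∎

## 3. One time step

**Lemma 3.** *Let $f\in\mathcal D$ and $\tau>0$. There are $u\in\mathcal D\cap H^1$ and $w\in\partial J(u)\cap H^1$ such that*
$$\langle f-u,\varphi\rangle=\tau\int_{\mathbb T}u\,\nabla(w+\tau u)\cdot\nabla\varphi\qquad\text{for all }\varphi\in H^1, \tag{3}$$
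$$J(u)+\alpha\tau\|\nabla w\|^2\le\langle f,w\rangle. \tag{4}$$

*Proof.* **The unknown.** Let $H$ be the space of $L^2$ functions of mean zero, and let $P$ be the nearest-point projection of $L^2$ onto $K$. To each $v\in H$ we associate
$$w=Pv,\qquad u=1+\frac{v-w}{\tau}.$$
Then $\int u=1$. The projection satisfies $\langle v-w,\tilde w-w\rangle\le0$ for all $\tilde w\in K$. This says that $\langle u,\tilde w\rangle\le\langle u,w\rangle$, so $w\in\partial J(u)$ by (2). In particular,
$$\langle u,v\rangle=J(u)+\tau\|u-1\|^2\ge0. \tag{5}$$
The map $P$ is 1-Lipschitz and commutes with translations, so $\|\delta_hw\|\le\|\delta_hv\|$. Hence $v\in H^1$ implies $w,u\in H^1$.

**A fixed point.** Let $m(s)=\min\{\max\{s,\alpha\},\beta\}$. Since $f-u$ has mean zero, the Lax–Milgram theorem gives a unique $S(v)\in H\cap H^1$ with
$$\langle f-u,\varphi\rangle=\tau\int_{\mathbb T}m(u)\,\nabla S(v)\cdot\nabla\varphi\qquad\text{for all }\varphi\in H^1. \tag{6}$$
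We check the hypotheses of Schaefer's theorem for $S:H\to H$.

Taking $\varphi=S(v)$ gives $2\pi\alpha\tau\|\nabla S(v)\|\le\|f-u\|$. So $S$ maps bounded sets to bounded subsets of $H^1$, which are relatively compact in $H$.

If $v_j\to v$ in $H$, then $u_j\to u$ and $m(u_j)\to m(u)$ in $L^2$. Every weak $H^1$ limit point of $S(v_j)$ therefore solves (6) for smooth $\varphi$, and so equals $S(v)$. Thus $S$ is continuous.

If $v=\theta S(v)$ with $0\le\theta\le1$, then (6) with $\varphi=\theta v$, together with (5), gives
$$4\pi^2\alpha\tau\|v\|^2\le\alpha\tau\|\nabla v\|^2\le\theta\langle f-u,v\rangle\le\|f\|\,\|v\|.$$
So these $v$ form a bounded set.

Hence there is $v\in H^1$ with $S(v)=v$. The associated $u,w$ lie in $H^1$, and (6) holds with $\nabla S(v)=\nabla w+\tau\nabla u$.

**The bounds.** Let $p=(u-\beta)_+$. Almost everywhere on $\{\nabla p\neq0\}$ we have $m(u)=\beta$ and $\nabla u=\nabla p$. So (6) and Lemma 2 give
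$$\langle f-u,p\rangle=\tau\beta\big(\langle\nabla w,\nabla p\rangle+\tau\|\nabla p\|^2\big)\ge0.$$
But $f\le\beta$ implies $(f-u)p\le-p^2$. Hence $p=0$.

The same argument applies to $p=\min\{u-\alpha,0\}$, with $\alpha$ in place of $\beta$. Indeed, this $p$ is also a nondecreasing function of $u$, and $f\ge\alpha$ implies $(f-u)p\le-p^2$. Thus $u\in\mathcal D$ and $m(u)=u$, which proves (3).

**The energy.** Take $\varphi=w$ in (6), and apply Lemma 2 to a primitive $g$ of $m$:
$$\langle f,w\rangle-J(u)=\tau\int_{\mathbb T}m(u)|\nabla w|^2+\tau^2\langle\nabla g(u),\nabla w\rangle\ge\alpha\tau\|\nabla w\|^2.$$
This is (4). ∎

## 4. Decay of the discrete solution

Let $u_0=\rho_0$. For $k\ge1$, let $(u_k,w_k)$ be given by Lemma 3 with $f=u_{k-1}$, and write $w_k=-\operatorname{div}z_k$ with $|z_k|\le1$. For $(k-1)\tau<t\le k\tau$, define
$$(\rho_\tau,w_\tau,z_\tau)(t)=(u_k,w_k,z_k),\qquad E(t)=J(u_k)+\alpha(k\tau-t)\|\nabla w_k\|^2 .$$

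**Lemma 4.** *The function $E$ is nonincreasing, and for all $t>0$,*
$$\max\Big\{J(\rho_\tau(t)),\ \alpha\int_t^\infty\|\nabla w_\tau\|^2\,ds\Big\}\le E(t)\le\Lambda(t).$$

*Proof.* Between the nodes $k\tau$ we have $E'=-\alpha\|\nabla w_\tau\|^2$. By (4) and (2),
$$E(t)\le\langle u_{k-1},w_k\rangle\le J(u_{k-1})\qquad\text{for }(k-1)\tau<t\le k\tau. \tag{7}$$
Since $E(k\tau)=J(u_k)$, all jumps of $E$ are downward. So $E$ is nonincreasing and $E\le J(\rho_0)$. The first inequality of the lemma follows from $E\ge J(\rho_\tau)\ge0$ and the formula for $E'$.

Next, $\|u_{k-1}\|^2\le\beta\int u_{k-1}=\beta$, so (7) gives $E^2\le\beta\|w_\tau\|^2$. We bound $\|w_\tau\|$ in two ways:
$$\|w_\tau\|^2\le\frac{\|\nabla w_\tau\|^2}{4\pi^2},\qquad \|w_\tau\|^2=\langle z_\tau,\nabla w_\tau\rangle\le\|\nabla w_\tau\|.$$
Between the nodes, it follows that
$$-E'\ge\frac{4\pi^2}{\kappa}E^2,\qquad -E'\ge\frac{\alpha}{\beta^2}E^4\ge\frac{E^4}{\kappa^2}.$$
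Suppose $E(t)>0$. On $(0,t]$ the positive functions $E^{-1}$ and $E^{-3}$ only jump upward, and their derivatives are at least $4\pi^2/\kappa$ and $3/\kappa^2$ respectively. Hence $E(t)^{-1}\ge4\pi^2t/\kappa$ and $E(t)^{-3}\ge3t/\kappa^2$. ∎

## 5. Proof of Theorem 1

**Weak limits.** By Fubini's theorem and Lemma 4,
$$\int_0^T\!\sqrt t\,\|\nabla w_\tau\|^2\,dt=\int_0^T\!\frac1{2\sqrt s}\int_s^T\|\nabla w_\tau\|^2\,dt\,ds\le\int_0^T\frac{\Lambda(s)}{2\alpha\sqrt s}\,ds .$$
The last integral is finite, because $\Lambda(s)=O(s^{-1/3})$. Recall that $w_\tau$ has mean zero and $\rho_\tau\le\beta$. We can therefore choose a sequence $\tau\to0$ along which, for every $T$,
$$t^{1/4}w_\tau\rightharpoonup t^{1/4}w\ \text{ in }L^2(0,T;H^1),\qquad t^{1/4}\rho_\tau\nabla w_\tau\rightharpoonup t^{1/4}F\ \text{ in }L^2(0,T;L^2), \tag{8}$$
and $z_\tau\to z$ weakly-$*$ in $L^\infty$.

Then $|z|\le1$ and $w=-\operatorname{div}z$, so $w(t)\in K$ for a.e. $t$. Since $t^{-1/4}\in L^2(0,T)$, we have $w\in L^1(0,T;H^1)$ and $F\in L^1(0,T;L^2)$. Lemma 4 and weak lower semicontinuity give the second bound in (c), and hence $w\in L^2(T,\infty;H^1)$.

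**Convergence of the densities.** Fix $t>0$ and $\varphi\in C^\infty(\mathbb T)$, and let $t_\tau=\tau\lceil t/\tau\rceil$. Summing (3) over the steps gives
$$\langle\rho_\tau(t)-\rho_0,\varphi\rangle=-\int_0^{t_\tau}\langle\rho_\tau\nabla w_\tau,\nabla\varphi\rangle\,ds+\frac\tau2\int_0^{t_\tau}\langle\rho_\tau^2,\Delta\varphi\rangle\,ds .$$
The last term is $O(\tau)$. The first term on the right converges by (8), because $s^{-1/4}\mathbf 1_{(0,t_\tau)}\to s^{-1/4}\mathbf 1_{(0,t)}$ in $L^2(0,\infty)$. So the sequence $\rho_\tau(t)$ has at most one limit point in $L^2$.

By Lemma 4 this sequence lies in $\{u\in\mathcal D: J(u)\le\Lambda(t)\}$, which is compact in $L^2$. It therefore converges in $L^2$ to an element $\rho(t)$ of that set. This completes (c), and gives
$$\langle\rho(t)-\rho_0,\varphi\rangle=-\int_0^t\langle F,\nabla\varphi\rangle\,ds. \tag{9}$$
Set $\rho(0)=\rho_0$. By (9), the curve $\rho$ is weakly continuous on $[0,\infty)$, and hence $W_2$-continuous.

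**The equation.** By dominated convergence, $\rho_\tau\to\rho$ in $L^2(0,T;L^2)$. Together with (8), this gives $F=\rho\nabla w$. Now take $\varphi=\partial_t\psi(t,\cdot)$ in (9), integrate in $t$, and use Fubini's theorem. The result is (b).

**The inclusion.** Let $0<s<T$. By lower semicontinuity of $J$ and Fatou's lemma,
$$\int_s^TJ(\rho)\,dt\le\liminf_{\tau\to0}\int_s^TJ(\rho_\tau)\,dt=\lim_{\tau\to0}\int_s^T\langle\rho_\tau,w_\tau\rangle\,dt=\int_s^T\langle\rho,w\rangle\,dt.$$
The last step pairs a strongly convergent sequence with a weakly convergent one. On the other hand, $w(t)\in K$ and (2) give $\langle\rho(t),w(t)\rangle\le J(\rho(t))$ for a.e. $t$. So equality holds for a.e. $t$, which is (a). ∎

## 6. Two complements

### The explicit constant

The statement in [8] asks only that the constants in the decay estimate depend on $\kappa$ alone. The proof there gives $\kappa/(4\pi^2)$ for the rate $t^{-1}$, as ours does, and $3\kappa^{1/3}$ for the rate $t^{-1/3}$. To recover the latter value too, use the following inequality ([8, Lemma A.1]) in the proof of Lemma 4:
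$$\int_{\mathbb T}w^4\le9\|\nabla w\|^2\qquad\text{for }w\in K\cap H^1.$$
To prove it, write $w=-\operatorname{div}z$ with $|z|\le 1$, and let $q$ be the truncation of $w$ to $[-n,n]$. Then
$$\|q^2\|^2\le\langle q^3,w\rangle=3\langle q^2z,\nabla q\rangle\le3\|q^2\|\,\|\nabla w\|,$$
and we let $n\to\infty$.

Now (7) and Jensen's inequality give
$$E^4\le\int_{\mathbb T} u_{k-1}w_k^4\le9\beta\|\nabla w_k\|^2=-9\kappa E'.$$
Hence $(3\kappa/t)^{1/3}$ may be added to the minimum defining $\Lambda(t)$.

### Convergence in finite time

For the periodic $H^{-1}$ gradient flow of $J$ in dimensions $d\le4$, Giga and Kohn [6] proved extinction in finite time. For (1), the density bounds give the analogous result in every dimension.

**Proposition 5.** *There is a time $T_*$, depending only on $\kappa$ and $d$, such that the solution constructed above satisfies $\rho(t)\equiv1$ for all $t>T_*$.*

*Proof.* For $u\in\mathcal D$ we have $|u-1|\le\kappa$. The Sobolev–Poincaré inequality $\|u-1\|_{L^{1+1/d}}\le C_dJ(u)$ therefore gives
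$$\|u-1\|^2\le\kappa^{1-1/d}\,\big(C_dJ(u)\big)^{1+1/d}.$$
Also $J(u_k)=\langle u_k-1,w_k\rangle\le\|u_k-1\|\,\|\nabla w_k\|/(2\pi)$, and $\alpha\ge1/\kappa$. So there is $c=c(\kappa,d)>0$ such that, between the nodes,
$$-E'\ge c\,J(\rho_\tau)^{1-1/d}\qquad\text{wherever }J(\rho_\tau)>0.$$

Let $\lambda>0$, suppose $E(s)\le2\lambda$, and put $t=s+\lambda^{1/d}/c$. We claim that $E(t+\tau)\le\lambda$. If not, then $J(\rho_\tau(r))\ge E(r+\tau)>\lambda$ for all $r\in(s,t)$. This gives
$$E(t)\le2\lambda-c\lambda^{1-1/d}(t-s)=\lambda,$$
which contradicts the monotonicity of $E$.

Start from $E(\kappa)\le\Lambda(\kappa)\le1$, and apply the claim with $\lambda=2^{-1},\dots,2^{-N}$. We obtain
$$E(T_*+N\tau)\le2^{-N},\qquad\text{where } T_*=\kappa+\frac1c\sum_{j\ge1}2^{-j/d}.$$
For $t>T_*$, letting $\tau\to0$ gives $J(\rho(t))\le2^{-N}$ for every $N$. So $\rho(t)$ is constant, and it equals $1$ because it has unit mass. ∎
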